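\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,esint}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}
\renewcommand{\theenumi}{\roman{enumi}}
\newcommand{\IR}{\mathbb{R}}
\newcommand{\IC}{\mathbb{C}}
\newcommand{\Av}{\mathbb{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Dir}{\mathscr{D}}
\newcommand{\Ext}{\mathfrak{E}}
\newcommand{\NT}{\widetilde{N}_*}
\newcommand{\pe}{\perp}
\newcommand{\pa}{\parallel}
\newcommand{\eps}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\dom}{dom}
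\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Sol}{Sol}

\title[Mixed boundary value problems on cylinders]{A direct approach to mixed boundary value problems on cylindrical domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a simpler proof of the three main theorems of Auscher and Egert on elliptic systems in a half-infinite cylinder with rough base, mixed lateral boundary conditions and $L^2$ data on the bottom. Hypotheses and conclusions are unchanged. One smoothing lemma, based on Hardy's inequality, leads to both the quadratic and the non-tangential maximal estimates. The \emph{a priori} theory of the Dirichlet problem comes from integrating a single identity. No Kato-type estimate is quoted, and we use neither interpolation theory, fractional regularity of the Laplacian, nor reverse H\"older inequalities.
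\end{abstract}
\maketitle

\section{Introduction}

\noindent Let $\Omega\subseteq\IR^d$, $d\ge2$, be a bounded domain and $\Dir$ a closed part of its boundary. This article concerns the $m\times m$ elliptic system
\begin{equation}\label{ES}
\begin{aligned}
\dv_{t,x}A\nabla_{t,x}u&=0&\quad&\text{in }\IR^+\times\Omega,\\
u&=0&&\text{on }\IR^+\times\Dir,\\
\nu\cdot A\nabla_{t,x}u&=0&&\text{on }\IR^+\times(\partial\Omega\setminus\Dir),
\end{aligned}
\end{equation}
where the complex coefficients $A(t,x)$ are a Carleson perturbation of $t$-independent ones. Auscher and Egert \cite{AE} proved that solutions in two natural classes have traces at $t=0$. They also proved well-posedness of the Dirichlet, Neumann and regularity problems with $L^2$ data near Hermitean and block coefficients. Our purpose is to prove these results, restated in Section~\ref{S:main}, by simpler means.

The proof in \cite{AE} rewrites \eqref{ES} as $\partial_tf+DBf=0$, following \cite{AAM,AA}, and then draws on three bodies of theory. Quadratic estimates for $DB_0$ are taken from the solution of the Kato problem with mixed boundary conditions \cite{AKM2,EHT1,EHT2}, which needs interpolation of the form domain and the domains of fractional powers of the Laplacian beyond the square root. Non-tangential estimates go through interpolation of the spaces $W^{1,p}_\Dir$, \v{S}ne\u{\i}berg's theorem, $L^p$ off-diagonal bounds and reverse H\"older inequalities. The perturbation theory rests on the maximal regularity results of \cite{AA} and on tent spaces. Later work has generalized \cite{BEH} and shortened \cite{BHSTW} the proof of the square root estimate, which corresponds to block coefficients. It still smooths with operators built from the Laplacian with boundary conditions, and fractional regularity remains a step in the recent treatment of Robin conditions \cite{BR}. We know of no other proof of the theorems of \cite{AE}.

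We keep the first-order system and replace this machinery by three observations.

First, an ordinary convolution can serve as the smoothing operator, although it ignores the boundary conditions. The error has only to be small in the norm dual to the graph norm of $D$, and there Hardy's inequality controls it (Lemma~\ref{L:smooth}). Consequently the resolvent of $DB_0$ is, up to a square function error, a dyadic average followed by a multiplication. This reduces the quadratic estimate to the Euclidean stopping time argument on cubes inside $\Omega$, which we give in full in Section~\ref{S:QE}. It also makes the non-tangential estimate immediate, and almost everywhere convergence follows by density (Section~\ref{S:semi}).

Second, the two endpoint maximal regularity estimates follow from Plancherel's theorem and Hilbert's inequality once a reflected kernel is subtracted (Lemma~\ref{L:S}).

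Third, let $w$ be a potential with $Dw=f$ and let $\Phi(z)=(1+z)/(1+z^2)$. Because $\Phi(0)=\Phi'(0)$, the two leading terms in the derivative of $\Phi(tB_0D)w_t$ cancel. Integrating this derivative gives the trace of $u$, its limit at infinity and its non-tangential estimate, whether or not $\Dir$ is empty (Section~\ref{S:Dir}).

To our knowledge the first and third observations are new. The other ideas are borrowed. The principal part approximation and the stopping time argument come from \cite{AHLMT}, in the first-order form of \cite{AKM,AAM2}. Exponential weights are Davies' device. Sobolev--Poincar\'e inequalities were used for non-tangential bounds on resolvents in \cite{ARR,AS}, and Hardy's inequality was used to preserve mixed boundary conditions in decompositions in \cite{ABHR}. The spaces $\cX$, $\cY$, the perturbation scheme and the reflected kernels are from \cite{AA}; for commuting weights with the maximal regularity operator see \cite{AA2}. The algebra in Sections~\ref{S:FO} and~\ref{S:WP} follows \cite{AAH,AAM,AE}. All of this is proved below. Besides textbook analysis we quote only Hardy's inequality \eqref{Hardy}, Carleson's lemma, the Littlewood--Paley estimate \eqref{LP}, and two abstract Hilbert space results stated in Section~\ref{S:QE}.

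\section{Notation and basic assumptions}

\subsection{General notation}
Put $n=(1+d)m$ and split vectors as $h=(h_\pe,h_\pa)\in\IC^m\times\IC^{dm}$. We write $f_t=f(t,\cdot)$. The norm and inner product of $L^2$, over $\Omega$ or $\IR^d$, are $\|\cdot\|$ and $(\cdot\,|\,\cdot)$. The Hardy--Littlewood maximal operator is $M$; it acts on functions on $\Omega$ through their zero extensions. The distances to $\partial\Omega$ and $\Dir$ are $\delta$ and $\delta_\Dir$, with $\delta_\emptyset=\infty$.

\subsection{Geometry of the base}
\begin{assumption}\label{A:geo}
The bounded domain $\Omega$ and the closed, possibly empty set $\Dir\subseteq\partial\Omega$ have the following properties.
\begin{enumerate}
\item $|B(x,r)\cap\Omega|\simeq r^d$ for $x\in\Omega$, $0<r\le1$.
\item $\mathscr{H}^{d-1}(B(x,r)\cap\Dir)\simeq r^{d-1}$ for $x\in\Dir$, $0<r\le1$.
\item Each point of $\overline{\partial\Omega\setminus\Dir}$ has an open neighborhood $U$ with a bi-Lipschitz map onto $(-1,1)^d$ that takes $U\cap\Omega$ onto $(-1,0)\times(-1,1)^{d-1}$ and $U\cap\partial\Omega$ onto $\{0\}\times(-1,1)^{d-1}$.
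\end{enumerate}
\end{assumption}

Let $0<t\le r\le1$ and fix $C$. By (ii), and by (iii) for finitely many charts, a $t$-separated subset of $\partial\Omega\cap B(x,(1+C)r)$ has $O((r/t)^{d-1})$ points. Hence
\begin{equation}\label{thin}
|B(x,r)\cap\{\delta\le Ct\}|\lesssim t\,r^{d-1}\qquad(x\in\IR^d).
\end{equation}

\subsection{Sobolev spaces}
Let $\V$ be the closure in $W^{1,2}(\Omega)^m$ of the restrictions of functions in $C_c^\infty(\IR^d\setminus\Dir)^m$, and let $\nabla_\V$ be the gradient with domain $\V$. Under Assumption~\ref{A:geo} we have Hardy's inequality \cite[Thm.~3.2]{EHR}, which is void for $\Dir=\emptyset$:
\begin{equation}\label{Hardy}
\|u/\delta_\Dir\|\lesssim\|\nabla u\|\qquad(u\in\V).
\end{equation}

We use the usual extension by reflection. Take finitely many smooth $\eta_j\ge0$, compactly supported in charts $U_j$, whose sum is at most $1$ and equals $1$ near $\overline{\partial\Omega\setminus\Dir}$. Let $u_j$ be the even reflection of $u$ in $U_j$ and set $\Ext u=(1-\sum\eta_j)\mathbf 1_\Omega u+\sum\eta_ju_j$. Then $\Ext$ is an extension operator, bounded from $L^2(\Omega)$ to $L^2(\IR^d)$ and from $\V$ to $W^{1,2}(\IR^d)^m$, and
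\begin{equation}\label{pos}
|u|\le F\quad\Longrightarrow\quad|\Ext u|\le\Ext F.
\end{equation}
By Rellich's theorem $\nabla_\V$ has closed range. Its kernel $\cC$ is $\IC^m$ if $\Dir=\emptyset$, and $\{0\}$ otherwise by \eqref{Hardy}. We put
\[
\cK=L^2(\Omega)^m\times\ran\nabla_\V,\qquad\cH=\cC^\perp\times\ran\nabla_\V\subseteq\cK.
\]

\subsection{Weak solutions}
\begin{assumption}\label{A:ell}
The coefficients satisfy $A\in L^\infty(\IR^+\times\Omega;\IC^{n\times n})$, and there is $\lambda>0$ with $\Re(A_th\,|\,h)\ge\lambda\|h\|^2$ for a.e.\ $t>0$ and all $h\in\cK$.
\end{assumption}

A \emph{weak solution} is a function $u\in L^2_\loc(\IR^+;\V)\cap W^{1,2}_\loc(\IR^+;L^2(\Omega)^m)$ such that
\begin{equation}\label{weak}
\int_0^\infty(A\nabla_{t,x}u\,|\,\nabla_{t,x}v)\,dt=0\qquad(v\in C_c^\infty(\IR^+;\V)).
\end{equation}
If $\Dir=\emptyset$, the flux $\int_\Omega(A\nabla_{t,x}u)_\pe\,dx$ is also required to tend to $0$ as $t\to\infty$. Test functions independent of $x$ show that the flux is constant, so it vanishes. The \emph{conormal gradient} $\nabla_Au=((A\nabla_{t,x}u)_\pe,\nabla_xu)$ therefore always takes values in $\cH$.

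\subsection{Non-tangential maximal function and Carleson norm}
Fix $c_0>1$, $c_1>0$ and let $W(t,x)=(t/c_0,c_0t)\times(B(x,c_1t)\cap\Omega)$. Define
\begin{align*}
\NT F(x)&=\sup_{t>0}\Big(\fint_{W(t,x)}|F|^2\Big)^{1/2},\\
\|\cE\|_C^2&=\sup_{z\in\Omega,\,r>0}\frac1{|B(z,r)\cap\Omega|}\int_0^r\!\!\int_{B(z,r)\cap\Omega}\|\cE\|_{L^\infty(W(t,x))}^2\frac{dx\,dt}t.
\end{align*}
We say that $F\to F_0\in L^2(\Omega)$ \emph{in the Whitney sense} if
\[
\lim_{t\to0}\fint_{W(t,x)}|F(s,y)-F_0(y)|\,dy\,ds=0\qquad(\text{a.e.\ }x\in\Omega).
\]
By Lebesgue's differentiation theorem this implies $\fint_{W(t,x)}F\to F_0(x)$ almost everywhere. The notion is stable under multiplication by bounded functions of $y$.

\section{Main results}\label{S:main}

\noindent In all three theorems, Assumptions~\ref{A:geo} and~\ref{A:ell} hold and $A_0$ is a measurable $t$-independent matrix function with $\|A-A_0\|_C<\infty$. They are Theorems~3.1--3.3 of \cite{AE}.

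\begin{theorem}\label{T:NR}
Let $u$ be a weak solution with $\NT(\nabla_{t,x}u)\in L^2(\Omega)$.
\begin{enumerate}
\item There is $f_0\in L^2(\Omega)^n$ with $\|f_0\|\lesssim\|\NT(\nabla_{t,x}u)\|$ such that
\[
\lim_{t\to0}\fint_t^{2t}\|\nabla_Au_s-f_0\|^2\,ds=0=\lim_{t\to\infty}\fint_t^{2t}\|\nabla_Au_s\|^2\,ds,
\]
and $\fint_{W(t,x)}\nabla_Au\to f_0(x)$ as $t\to0$ for a.e.\ $x\in\Omega$.
\item If $A=A_0$, then $\nabla_Au\in C([0,\infty);L^2)\cap C^\infty((0,\infty);L^2)$, with $L^2$-limits $f_0$ at $0$ and $0$ at $\infty$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{T:Dir}
Let $u$ be a weak solution with $\int_0^\infty\|\nabla_{t,x}u\|^2\,t\,dt<\infty$.
\begin{enumerate}
\item We have $u\in C([0,\infty);L^2(\Omega)^m)$, and $u_t$ converges in $L^2$ to some $u_\infty\in\cC$ as $t\to\infty$. Moreover, $\fint_{W(t,x)}u\to u_0(x)$ as $t\to0$ for a.e.\ $x\in\Omega$, and
\[
\|u_0\|\le\|\NT u\|+\sup_{t>0}\|u_t\|\lesssim|u_\infty|+\Big(\int_0^\infty\|\nabla_{t,x}u\|^2\,t\,dt\Big)^{1/2}.
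\]
\item If $A=A_0$, then also $u\in C^\infty((0,\infty);\V)$.
\end{enumerate}
\end{theorem}

The \emph{Dirichlet problem} is well-posed if each $\varphi\in L^2(\Omega)^m$ equals $u_0$ for exactly one $u$ as in Theorem~\ref{T:Dir}. The \emph{Neumann problem} is well-posed if each $\varphi\in\cC^\perp$ equals $(f_0)_\pe$ for some $u$ as in Theorem~\ref{T:NR}, unique modulo $\cC$. The \emph{regularity problem} is defined likewise with $\varphi\in\ran\nabla_\V$ and $(f_0)_\pa$.\footnote{The sentences defining well-posedness in the arXiv version of \cite{AE} interchange the two interior estimates. We follow the meaning used in its theorems and proofs.}

\begin{theorem}\label{T:WP}\quad
\begin{enumerate}
\item All three problems are well-posed for $A_0$ if $A_0$ is Hermitean, or block diagonal on $\IC^m\times\IC^{dm}$, or sufficiently close in $L^\infty$ to $t$-independent coefficients of one of these types that satisfy Assumption~\ref{A:ell}.
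\item If one of the problems is well-posed for $A_0$, then it is well-posed for $A$ whenever $\|A-A_0\|_C<\eps$, where $\eps>0$ depends only on $A_0$, the dimensions and the geometry. In that case $\|\NT(\nabla_{t,x}u)\|\simeq\|\varphi\|$ for the Neumann and regularity problems, and for the Dirichlet problem
\[
\|\varphi\|\simeq\|\NT u\|\simeq\sup_{t>0}\|u_t\|\simeq|u_\infty|+\Big(\int_0^\infty\|\nabla_{t,x}u\|^2\,t\,dt\Big)^{1/2}.
\]
\end{enumerate}
\end{theorem}

The proofs are completed in Sections~\ref{S:NR}, \ref{S:Dir} and~\ref{S:end}, respectively.

\section{Function spaces}

\noindent The Banach spaces $\cX$, $\cY$, $\cY^*$ of functions on $\IR^+\times\Omega$ are defined by
\[
\|F\|_\cX=\|\NT F\|,\qquad\|F\|_\cY^2=\int_0^\infty\|F_t\|^2\,t\,dt,\qquad\|F\|_{\cY^*}^2=\int_0^\infty\|F_t\|^2\,\frac{dt}t.
\]
For each such space $\cZ$, the subspace of $\cH$-valued functions is $\cZ(\cH)$.

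We recall \emph{Carleson's lemma} for $Z=\IR^d$ or $Z=\Omega$; its covering proof \cite[Ch.~II, \S2]{St} needs only the doubling property. Let $\mu$ be a measure on $\IR^+\times Z$ with $\mu((0,r)\times B(z,r))\le K|B(z,r)\cap Z|$ for all $z\in Z$, $r>0$. Fix $a>0$. If $0\le F(t,x)\le F^\sharp(z)$ whenever $|x-z|<at$, then $\int F\,d\mu\lesssim K\int_ZF^\sharp$.

\begin{lemma}\label{L:spaces}\quad
\begin{enumerate}
\item $\sup_t\fint_t^{2t}\|F_s\|^2ds\lesssim\|F\|_\cX^2\lesssim\|F\|_{\cY^*}^2$. Each $F\in\cY^*$ tends to $0$ in the Whitney sense.
\item $\|F\|_\cX\lesssim\|F^*\|+\sup_{s>1}\|F_s\|$, where
\[
F^*(x)^2=\sup_{s\le1}s^{-d}\int_{B(x,c_0c_1s)\cap\Omega}|F_s|^2.
\]
\item $\|\cE F\|_{\cY^*}\lesssim\|\cE\|_C\|F\|_\cX$ and $\|\cE\|_\infty+\|\cE\|_{\cY^*}\lesssim\|\cE\|_C$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $v(t)=\min(t,1)^d$. Then $|W(t,x)|\simeq t\,v(t)$, which gives (ii). By Fubini's theorem,
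\begin{equation}\label{Fub}
\int_\Omega\fint_{W(t,x)}|F|^2\,dx\simeq\fint_{t/c_0}^{c_0t}\|F_s\|^2\,ds,
\end{equation}
and the first inequality in (i) follows. For the rest of (i), take $\tau=\infty$ and $\tau\to0$ in
\[
\int_\Omega\sup_{t<\tau}\fint_{W(t,x)}|F|^2\,dx\lesssim\int_\Omega\int_0^{c_0\tau}\!\!\int_{B(x,c_0c_1s)\cap\Omega}|F_s|^2\,\frac{ds\,dx}{s\,v(s)}\lesssim\int_0^{c_0\tau}\|F_s\|^2\,\frac{ds}s.
\]
For (iii), define $W'$ with $c_1/2$ in place of $c_1$. Then \eqref{Fub} for $W'$ gives
\[
\|\cE F\|_{\cY^*}^2\lesssim\int_0^\infty\!\!\int_\Omega\Big(\fint_{W'(t,x)}|F|^2\Big)\|\cE\|_{L^\infty(W(t,x))}^2\frac{dx\,dt}t.
\]
The average is $\lesssim\NT F(z)^2$ if $|x-z|<c_1t/2$, so Carleson's lemma applies. The choice $F=1$ bounds $\|\cE\|_{\cY^*}$. Finally, for a small fixed $\theta$ the set $U=\{(t,x):|t-t_0|+|x-x_0|<\theta t_0,\ x\in\Omega\}$ lies in $W(t,x)$ for each $(t,x)\in U$. Integrating over $U$ gives $v(t_0)\|\cE\|_{L^\infty(U)}^2\lesssim v(t_0)\|\cE\|_C^2$.
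\end{proof}

In particular $A-A_0\in\cY^*$. So $A_{t_j}\to A_0$ almost everywhere along a sequence $t_j$, which can be chosen outside any given null set. By dominated convergence $A_0$ satisfies Assumption~\ref{A:ell}.

\section{Reduction to a first-order system}\label{S:FO}

\noindent Let $\dv_\V=-\nabla_\V^*$ and
\[
D=\begin{bmatrix}0&\dv_\V\\-\nabla_\V&0\end{bmatrix},\qquad
\overline A=\begin{bmatrix}A_{\pe\pe}&A_{\pe\pa}\\0&1\end{bmatrix},\qquad
B=\begin{bmatrix}1&0\\A_{\pa\pe}&A_{\pa\pa}\end{bmatrix}\overline A^{\,-1}.
\]
The operator $D$ is self-adjoint in $L^2(\Omega)^n$ with closed range $\cH$, so it has a bounded inverse $D^{-1}$ on $\cH$. Let $\Pi$ be the orthogonal projection onto $\cH$. Assumption~\ref{A:ell} makes $A_{\pe\pe}$ pointwise accretive. Hence $\overline A$ is invertible in $L^\infty$ and $\overline A_t$ is an automorphism of $\cK$. Since $\Re(B_t\overline A_th\,|\,\overline A_th)=\Re(A_th\,|\,h)$, the $B_t$ are uniformly accretive on $\cK$. Let $B_0$ correspond to $A_0$ and put $\cE=B_0-B$. Pointwise,
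\[
|\cE|\lesssim|A-A_0|,\qquad\nabla_Au=\overline A\nabla_{t,x}u,\qquad B\nabla_Au=(\partial_tu,(A\nabla_{t,x}u)_\pa).
\]

\begin{proposition}\label{P:FO}
The map $u\mapsto f=\nabla_Au$ is a bijection from weak solutions modulo $\cC$ onto the functions $f\in L^2_\loc(\IR^+;\cH)$ that solve
\begin{equation}\label{FO}
\partial_tD^{-1}f+\Pi Bf=0
\end{equation}
in the sense of distributions. For each weak solution there is $w\in W^{1,2}_\loc(\IR^+;L^2(\Omega)^n)$ such that, for a.e.\ $t$,
\begin{equation}\label{pot}
w_\pe=-u,\qquad Dw=f,\qquad\partial_tw=-Bf.
\end{equation}
\end{proposition}

\begin{proof}
Equation \eqref{FO} says that $\partial_t(f\,|\,\phi)=-(Bf\,|\,D\phi)$ for all $\phi\in\dom D$. Suppose $f=\nabla_Au$, where $u$ has the regularity of a weak solution. For $\phi=(0,\phi_\pa)$ this identity always holds, as both sides equal $-(\partial_tu\,|\dv_\V\phi_\pa)$. For $\phi=(\phi_\pe,0)$ it is \eqref{weak} for the test functions $\eta(t)\phi_\pe$, which suffice by density. So \eqref{weak} and \eqref{FO} are equivalent, and clearly $f$ determines $u$ modulo $\cC$.

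Given a solution $f$ of \eqref{FO}, put $w_t=D^{-1}f_t-\int_1^t(1-\Pi)B_sf_s\,ds$. The integral lies in $\ker D$, so $Dw=f$ and $\partial_tw=-Bf$. Then $u=-w_\pe$ has the required regularity and $\nabla_{t,x}u=((Bf)_\pe,f_\pa)=\overline A^{\,-1}f$. Its flux vanishes when $\Dir=\emptyset$, since $f$ is $\cH$-valued. Adding an element of $\cC\times\{0\}$ to $w$ gives \eqref{pot} for any other solution with the same $f$.
\end{proof}

For $\cZ\in\{\cX,\cY\}$ let $\Sol_A(\cZ)$ be the closed subspace of solutions of \eqref{FO} in $\cZ(\cH)$.

\section{Quadratic estimates for $DB_0$}\label{S:QE}

\noindent In this section $B_0\in L^\infty(\Omega;\IC^{n\times n})$ is any matrix function with $\Re(B_0h\,|\,h)\ge\kappa\|h\|^2$ on $\cH$, where $\kappa>0$. Constants depend on $B_0$ only through $\kappa$ and $\|B_0\|_\infty$, and everything applies to $B_0^*$ as well.

For any self-adjoint $D$ and bounded $B_0$ accretive on its range, $DB_0$ and $B_0D$ are bisectorial: they satisfy $\|(z-\cdot\,)^{-1}\|\lesssim1/|z|$ outside a double sector of angle less than $\pi/2$ around $\IR$. This is elementary \cite[Prop.~3.3]{AAM}. Thus
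\[
R_t=(1+itDB_0)^{-1},\qquad\Theta_t=\tfrac1{2i}(R_{-t}-R_t)=tDB_0(1+(tDB_0)^2)^{-1}
\]
are uniformly bounded for $t\in\IR$. They preserve $\cH$ and $\cK$, since $R_th-h\in\cH$. Let $\beta=\Pi B_0|_\cH$, an automorphism of $\cH$, and let $T=D\beta$ be the part of $DB_0$ in $\cH$. It has a bounded inverse.

\begin{theorem}\label{T:QE}
For $h\in\cH$ we have $\int_0^\infty\|\Theta_th\|^2\frac{dt}t\lesssim\|h\|^2$.
\end{theorem}

We first record the consequences. The adjoint $T^*=\beta^*D$ is similar to $D\beta^*$, so it satisfies the same estimate. McIntosh's theorem \cite{McI,ADM} says that these two estimates, for an injective bisectorial operator, imply the following for holomorphic functions on a slightly larger open double sector.
\begin{itemize}
\item[(A)] $\|b(T)\|\lesssim\|b\|_\infty$, and $b_j(T)\to b(T)$ strongly if $b_j\to b$ boundedly and pointwise.
\item[(B)] If $|\psi(z)|\lesssim\min(|z|,|z|^{-1})$, then $\|\psi(tT)h\|_{\cY^*}\lesssim\|h\|$. The reverse inequality holds if $\psi$ vanishes identically on neither sector.
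\end{itemize}
By (B) for $T^*$ and duality, for such $\psi$ and $F\in\cY^*(\cH)$,
\begin{equation}\label{dual}
\Big\|\int_0^\infty\psi(sT)F_s\,\frac{ds}s\Big\|\lesssim\|F\|_{\cY^*},
\end{equation}
and the improper integral converges in norm. By (A), $E^\pm=\mathbf 1_{\{\pm\Re z>0\}}(T)$ are bounded complementary projections. The operator $\Lambda=T(E^+-E^-)$ is sectorial and boundedly invertible, so $e^{-t\Lambda}$ is a bounded analytic semigroup on $\cH$ that decays exponentially.

\subsection{Weighted resolvent bounds}
For $t>0$ and $h\in L^2(\Omega)^n$ define
\[
\|h\|_{-t}=\sup\big\{|(h\,|\,\phi)|:\ \phi\in\dom D,\ \|\phi\|+t\|D\phi\|\le1\big\}\le\|h\|.
\]

\begin{lemma}\label{L:weight}
There is $\alpha>0$ such that, for $t>0$, $x\in\IR^d$ and $\omega=\omega_{t,x}=e^{-\alpha|\cdot-x|/t}$,
\[
\|R_{\pm t}h\|\lesssim\|h\|_{-t},\qquad\|\omega R_{\pm t}h\|\lesssim\|\omega h\|_{-t}.
\]
\end{lemma}

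\begin{proof}
If $\phi=R_{\pm t}^*g=(1\mp itB_0^*D)^{-1}g$, then accretivity gives
\begin{equation}\label{grad}
\|\phi\|+t\|D\phi\|\lesssim\|\phi\|+\|tB_0^*D\phi\|\lesssim\|g\|.
\end{equation}
The first bound follows by duality. Multiplication by $\omega$ preserves $\V$, hence by duality $\dom D$, and $[D,\omega]$ is a multiplication operator with $t|[D,\omega]|\le\alpha\omega$. For $k=R_{\pm t}h$ we have $\omega k=R_{\pm t}(\omega h\pm it[D,\omega]B_0k)$. So $\|\omega k\|\lesssim\|\omega h\|_{-t}+\alpha\|\omega k\|$, and the last term is absorbed for small $\alpha$.
\end{proof}

Define the matrix function $\rho_t$ on $\Omega$ by $\rho_t\xi=R_t(\xi\mathbf 1_\Omega)$ for $\xi\in\IC^n$. By the lemma, for fixed $C$,
\begin{equation}\label{rho}
\int_{B(x,Ct)\cap\Omega}|\rho_{\pm t}|^2\lesssim t^d.
\end{equation}

\subsection{Smoothing by convolution}
Let $P_t$ be convolution on $\IR^d$ with $t^{-d}p(\cdot/t)$, where $p\in C_c^\infty(B(0,1))$ is even, nonnegative and has integral $1$. Let $\Av_t$ average over the dyadic cubes of $\IR^d$ whose side $\ell$ satisfies $\ell/2<t\le\ell$. Both $|P_tg(y)|$ and $|\Av_tg(y)|$ are $\lesssim Mg(x)$ when $|x-y|\lesssim t$. For $g\in L^2(\IR^d)$,
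\begin{equation}\label{LP}
\int_0^\infty\Big(\|t\nabla P_tg\|^2+\|(t\sqrt{-\Delta})^{-1}(1-P_t)g\|^2+\|(P_t-\Av_t)g\|^2\Big)\frac{dt}t\lesssim\|g\|^2.
\end{equation}
The first two terms are handled by Plancherel's theorem. The third is the classical comparison of smooth and dyadic averages, see \cite[App.~C]{AT}.

Write $h\in\cK$ as $h=(h_\pe,\nabla u)$ with $u\in\V\cap\cC^\perp$, and extend it to $\IR^d$ by
\[
\tilde h=(\mathbf 1_\Omega h_\pe,\nabla\Ext u),\qquad\|\tilde h\|\lesssim\|h\|.
\]
The next lemma is the key step.

\begin{lemma}\label{L:smooth}
For $h\in\cK$ we have $\int_0^1\|h-P_t\tilde h\|_{-t}^2\frac{dt}t\lesssim\|h\|^2$.
\end{lemma}

\begin{proof}
We show that for $t\le1$,
\begin{equation}\label{three}
\|h-P_t\tilde h\|_{-t}\lesssim\|(t\sqrt{-\Delta})^{-1}(1-P_t)\tilde h\|+\|\mathbf 1_{\{\delta\le2t\}}P_t\tilde h\|+t^{-1}\|\mathbf 1_{\{\delta_\Dir\le2t\}}u\|.
\end{equation}
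This suffices. The first term is covered by \eqref{LP}. The second is covered by Carleson's lemma and the maximal theorem, because $\mathbf 1_{\{\delta\le2t\le2\}}\frac{dx\,dt}t$ is a Carleson measure by \eqref{thin}. The third contributes at most a multiple of $\|u/\delta_\Dir\|^2$, and \eqref{Hardy} applies.

Let $\|\phi\|+t\|D\phi\|\le1$. Then $\psi=\Ext\phi_\pe$ satisfies $\|\psi\|+t\|\nabla\psi\|\lesssim1$, and
\[
\int_\Omega(h_\pe-P_t\tilde h_\pe)\cdot\overline{\phi_\pe}=\int_{\IR^d}(1-P_t)\tilde h_\pe\cdot\overline\psi+\int_{\IR^d\setminus\Omega}P_t\tilde h_\pe\cdot\overline\psi.
\]
Outside $\Omega$, the function $P_t\tilde h_\pe$ is supported in $\{\delta\le t\}$. So the two integrals on the right are bounded by the first two terms of \eqref{three}.

For the tangential part let $\chi=\min\{1,(\delta_\Dir/t-1)_+\}$ and $v=P_t\Ext u$. The Lipschitz function $\chi v$ vanishes near $\Dir$, so it belongs to $\V$. On $\Omega$,
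\[
h_\pa-P_t\tilde h_\pa=\nabla(u-\chi v)+v\otimes\nabla\chi-(1-\chi)P_t\tilde h_\pa.
\]
Now $|(\nabla(u-\chi v)\,|\,\phi_\pa)|=|(u-\chi v\,|\dv_\V\phi_\pa)|\le t^{-1}\|u-\chi v\|$, and
\[
|u-\chi v|+t|v||\nabla\chi|\le2|u-v|+2\cdot\mathbf 1_{\{\delta_\Dir\le2t\}}|u|.
\]
Since $\|\Ext u-v\|=\|(-\Delta)^{-1/2}(1-P_t)\tilde h_\pa\|$ and $1-\chi\le\mathbf 1_{\{\delta\le2t\}}$, we obtain \eqref{three}.
\end{proof}

\begin{proposition}\label{P:pp}
For $h\in\cK$ we have $\int_0^1\|R_{\pm t}h-\rho_{\pm t}\Av_t\tilde h\|^2\frac{dt}t\lesssim\|h\|^2$.
\end{proposition}

\begin{proof}
By Lemmas~\ref{L:weight} and~\ref{L:smooth} we may replace $R_{\pm t}h$ by $R_{\pm t}a$, where $a=P_t\tilde h$. On a dyadic cube $Q$ of scale $t$ the function to be estimated is $R_{\pm t}(a-\Av_t\tilde h(x))$, for any $x\in Q$. Apply Lemma~\ref{L:weight} with $\omega_{t,x}$, average over $x\in Q$ and sum over $Q$:
\begin{align*}
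\|R_{\pm t}a-\rho_{\pm t}\Av_t\tilde h\|^2&\lesssim t^{-d}\iint_{\IR^{2d}}e^{-2\alpha|z|/t}|a(x+z)-\Av_t\tilde h(x)|^2\,dx\,dz\\
&\lesssim\|t\nabla a\|^2+\|a-\Av_t\tilde h\|^2.
\end{align*}
The last step uses $\|a(\cdot+z)-a\|\le|z|\|\nabla a\|$. We conclude by \eqref{LP}.
\end{proof}

\subsection{The proof of Theorem~\ref{T:QE}}
The range $t\ge1$ is covered by $\|\Theta_th\|\lesssim t^{-1}\|T^{-1}h\|$. Let $\gamma_t=\frac1{2i}(\rho_{-t}-\rho_t)$ on $(0,1]\times\Omega$ and $\gamma_t=0$ elsewhere. Proposition~\ref{P:pp} gives
\begin{equation}\label{ppT}
\int_0^1\|\Theta_th-\gamma_t\Av_t\tilde h\|^2\,\frac{dt}t\lesssim\|h\|^2\qquad(h\in\cK).
\end{equation}
Put $d\mu=|\gamma_t(x)|^2\frac{dx\,dt}t$ and $\widehat Q=(0,\ell]\times Q$ for a cube $Q$ of side $\ell$. By Carleson's lemma it remains to prove $\mu(\widehat Q)\lesssim|Q|$ for dyadic cubes with $\ell\le1$.

\subsubsection*{Step 1: Reduction to interior cubes}
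Call $Q$ \emph{interior} if $2Q\subseteq\Omega$; this passes to dyadic subcubes. The box $\widehat Q$ is the union of the upper halves of the boxes $\widehat{Q'}$ over dyadic $Q'\subseteq Q$. Each upper half has $\mu$-measure $\lesssim|Q'|$ by \eqref{rho}. The non-interior $Q'$ of side $\ell'$ that meet $\Omega$ lie in $\{\delta\le2\sqrt d\,\ell'\}$, so by \eqref{thin} their total volume is $\lesssim\ell'\ell^{d-1}$. Summed over $\ell'$, they contribute $\lesssim|Q|$. What remains lies over the maximal interior subcubes, which are disjoint. So we may assume that $Q$ is interior.

\subsubsection*{Step 2: Test functions}
Let $\xi\in\IC^n$ be a unit vector. Let $\eta$ be a standard cut-off, equal to $1$ on $Q$ and supported inside $2Q$. Let $L$ be the affine function with gradient $\xi_\pa$ that vanishes at the center of $Q$. Then $h^0=(\eta\xi_\pe,\nabla(\eta L))\in\cK$ equals $\xi$ on $Q$. For small $\eps$ put $h=R_{\eps\ell}h^0\in\cK$. We have
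\[
h-h^0=-i\eps\ell DB_0h,\qquad\|h\|^2+\|h^0\|^2\le C_0|Q|,
\]
with $C_0$ independent of $\eps$, $\xi$ and $Q$. Take a smooth $0\le\zeta\le1$ supported inside $Q$ with $|\nabla\zeta|\lesssim\eps^{-1/2}\ell^{-1}$ and $|Q\cap\{\zeta\ne1\}|\lesssim\eps^{1/2}|Q|$. Then
\[
\Big|\int_Q(h-h^0)\cdot\overline\xi\,\Big|\le\eps\ell\,|(B_0h\,|\,D(\zeta\xi))|+\int_Q(1-\zeta)|h-h^0|\lesssim\eps^{1/4}|Q|.
\]
Fix $\eps$ so that $\Re\int_Qh\cdot\overline\xi\ge\frac34|Q|$. Since $\|\Theta_th\|\lesssim t\|DB_0h\|\lesssim(t/\ell)|Q|^{1/2}$, estimate \eqref{ppT} yields
\begin{equation}\label{test}
\iint_{\widehat Q}|\gamma_t\Av_th|^2\,\frac{dx\,dt}t\lesssim|Q|.
\end{equation}

\subsubsection*{Step 3: Stopping time}
Let $K=\sqrt8\,C_0$. Let $Q_j\subseteq Q$ be the maximal dyadic cubes on which the average $a$ of $h$ satisfies $\Re(a\cdot\overline\xi)<\frac14$ or $|a|>K$. Those of the second kind have total volume at most $C_0K^{-2}|Q|$. With $G=Q\setminus\bigcup Q_j$, the Cauchy--Schwarz inequality gives
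\[
\tfrac34|Q|\le\tfrac14|Q|+(C_0|Q|)^{1/2}\big(|G|+C_0K^{-2}|Q|\big)^{1/2}.
\]
Hence $\sum|Q_j|\le(1-\frac1{8C_0})|Q|$.

Cover $\IC^{n\times n}$, with the operator norm, by finitely many cones $\{\gamma:|\gamma-|\gamma|\sigma|\le|\gamma|/(8K)\}$, where $|\sigma|=1$. Let $\mu_\sigma$ be the restriction of $\mu$ to the set where $\gamma_t(x)$ lies in one such cone. Choose the unit vector $\xi$ of the form $\sigma^*\xi'$ with $|\xi'|=1$. For $(t,x)\in\widehat Q\setminus\bigcup\widehat{Q_j}$, the vector $a=\Av_th(x)$ satisfies $|\sigma a|\ge\Re(a\cdot\overline\xi)\ge\frac14$ and $|a|\le K$. So $|\gamma a|\ge|\gamma|/8$ for all $\gamma$ in the cone, and \eqref{test} gives
\[
\mu_\sigma\Big(\widehat Q\setminus\bigcup\widehat{Q_j}\Big)\lesssim|Q|.
\]
Repeat the construction in each $Q_j$, and so on. The resulting regions exhaust $\widehat Q$, and the total volume of the cubes decreases geometrically from one generation to the next. Thus $\mu_\sigma(\widehat Q)\lesssim|Q|$, and we sum over $\sigma$.\qed

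\section{Semigroup solutions for $t$-independent coefficients}\label{S:semi}

\subsection{Non-tangential estimates and almost everywhere convergence}

\begin{theorem}\label{T:NT}
Let $h\in\cH$ and let $F_t$ be $R_th$ or $e^{-t\Lambda}h$. Then $\|F\|_\cX\lesssim\|h\|$ and $F\to h$ in the Whitney sense.
\end{theorem}

\begin{proof}
By (B) the two functions differ by $O(\|h\|)$ in $\cY^*$, so by Lemma~\ref{L:spaces}(i) it suffices to treat $R_th$. For $t\le1$, Proposition~\ref{P:pp} lets us replace it by $\rho_t\Av_t\tilde h$, and $(\rho\,\Av\tilde h)^*\lesssim M\tilde h$ by \eqref{rho}. Lemma~\ref{L:spaces}(ii) gives the estimate.

If $h'\in\dom T$, then $\|R_th'-h'\|\lesssim t\|Th'\|$, so $R_th'\to h'$ in the Whitney sense by Lemma~\ref{L:spaces}(i). Hence, almost everywhere,
\[
\limsup_{t\to0}\fint_{W(t,x)}|R_sh-h|\le\NT(R_s(h-h'))(x)+|h-h'|(x).
\]
The right side has $L^2$-norm $\lesssim\|h-h'\|$, and $\dom T$ is dense in $\cH$.
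\end{proof}

For data with no tangential part, the data may even depend on $t$.

\begin{lemma}\label{L:normal}
Let $\phi:\IR^+\times\Omega\to\IC^m$ be measurable, with $|\phi_t|\le\psi\in L^2(\Omega)$ for all $t$. Then $\|R_{\pm t}(\phi_t,0)\|_\cX\lesssim\|\psi\|$.
\end{lemma}

\begin{proof}
Let $q=2+2/d$ and let $q'<2$ be its conjugate. For $t\le1$ and $v\in\V$, the Sobolev inequality for $\Ext v$ gives $\|v\|_q\lesssim t^{d/q-d/2}(\|v\|+t\|\nabla v\|)$. By Lemma~\ref{L:weight} and H\"older's inequality,
\[
\|\omega_{t,x}R_{\pm t}(\phi_t,0)\|\lesssim t^{d/q-d/2}\|\omega_{t,x}\psi\|_{q'}\lesssim t^{d/2}M(\psi^{q'})(x)^{1/q'}.
\]
Apply Lemma~\ref{L:spaces}(ii) and the maximal theorem on $L^{2/q'}$.
\end{proof}

\subsection{Classification of solutions}
From now on $B_0$ corresponds to $A_0$. Applying $\beta^{-1}$ turns \eqref{FO} into
\begin{equation}\label{FO2}
\partial_tT^{-1}f+f=\beta^{-1}\Pi\cE f.
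\end{equation}

\begin{proposition}\label{P:hom}
We have
\[
\Sol_{A_0}(\cX)=\{e^{-t\Lambda}h:h\in E^+\cH\},\qquad\Sol_{A_0}(\cY)=\{Te^{-t\Lambda}h:h\in E^+\cH\}.
\]
\end{proposition}

\begin{proof}
The inclusions $\supseteq$ follow from Theorem~\ref{T:NT} and (B). Conversely, let $f$ be a solution in $\cX$ or $\cY$. Then $v=T^{-1}f\in W^{1,2}_\loc(\IR^+;\cH)$ solves $\partial_tv+Tv=0$. Differentiation in $s$ shows that
\[
E^+v_t=e^{-(t-s)\Lambda}E^+v_s\quad(s<t),\qquad E^-v_t=e^{-(s-t)\Lambda}E^-v_s\quad(s>t).
\]
In both cases $\|f_s\|$ is bounded along a sequence $s\to\infty$, so $E^-v=0$. If $f\in\cX$, then $f_s$ is bounded along a sequence $s\to0$ by Lemma~\ref{L:spaces}(i), and a weak limit point $h$ satisfies $f_t=e^{-t\Lambda}h$. If $f\in\cY$, then (B) gives $\|v_s\|^2\simeq\int_0^\infty\|f_{s+\tau}\|^2\tau\,d\tau\le\|f\|_\cY^2$, and we take for $h$ a weak limit point of $v_s$ as $s\to0$.
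\end{proof}

\section{A priori estimates}

\subsection{The Neumann and regularity problems}\label{S:NR}

\begin{lemma}\label{L:S}
There are bounded operators $S_\cX:\cY^*(\cH)\to\cX(\cH)$ and $S_\cY:\cY(\cH)\to\cY(\cH)$ that map $g$ to a solution of $\partial_tT^{-1}f+f=g$. Moreover, $S_\cX g-e^{-t\Lambda}h^-\in\cY^*$ for some $h^-\in\cH$ with $\|h^-\|\lesssim\|g\|_{\cY^*}$.
\end{lemma}

\begin{proof}
By density we may take $g\in C_c(\IR^+;\dom T)$, since the equation survives limits in $L^2_\loc$. Let $K(t)=\Lambda e^{-|t|\Lambda}E^\pm$ for $\pm t>0$. The integrable kernel $T^{-1}K$ has Fourier transform $(i\tau+T)^{-1}$. So $K*g$ solves the equation, and convolution with $K$ is bounded on $L^2(\IR;\cH)$ by Plancherel's theorem. Hence
\[
k_\cX(t,s)=K(t-s)-K(-t-s),\qquad k_\cY(t,s)=K(t-s)-K(t+s)
\]
are kernels of bounded operators on $L^2(\IR^+;\cH)$. From $\|K(t)\|+|t|\|K'(t)\|\lesssim1/|t|$ we get
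\[
\|k_\cX(t,s)\|\lesssim\frac t{|t-s|(t+s)},\qquad\|k_\cY(t,s)\|\lesssim\frac s{|t-s|(t+s)}.
\]
Here the bound on $K'$ is used when $s>2t$ and when $t>2s$, respectively. Therefore
\[
\big|\sqrt{s/t}-1\big|\,\|k_\cX(t,s)\|+\big|\sqrt{t/s}-1\big|\,\|k_\cY(t,s)\|\lesssim\frac1{t+s}.
\]
By Hilbert's inequality $\sqrt{s/t}\,k_\cX$ and $\sqrt{t/s}\,k_\cY$ also act boundedly on $L^2(\IR^+;\cH)$. That is, $k_\cX$ is bounded on $\cY^*(\cH)$ and $k_\cY$ is bounded on $\cY(\cH)$.

Put $S_\cY g(t)=\int k_\cY(t,s)g_s\,ds$. It differs from $K*g$ by $e^{-t\Lambda}\int K(s)g_s\,ds$, which solves the homogeneous equation. Put
\[
S_\cX g(t)=K*g(t)=\int_0^\infty k_\cX(t,s)g_s\,ds+e^{-t\Lambda}h^-,\qquad h^-=\int_0^\infty\Lambda e^{-s\Lambda}E^-g_s\,ds.
\]
Its properties follow from \eqref{dual}, Theorem~\ref{T:NT} and Lemma~\ref{L:spaces}(i).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:NR}]
Let $f=\nabla_Au\in\Sol_A(\cX)$. Then $g=\beta^{-1}\Pi\cE f\in\cY^*$ by Lemma~\ref{L:spaces}(iii). By \eqref{FO2} and Proposition~\ref{P:hom}, $f-S_\cX g=e^{-t\Lambda}h^+$ for some $h^+\in E^+\cH$. With $f_0=h^++h^-\in\cH$ we obtain
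\begin{equation}\label{repX}
f-e^{-t\Lambda}f_0\in\cY^*,\qquad\|f_0-h^+\|\lesssim\|\cE\|_C\|f\|_\cX.
\end{equation}
The three limits in (i) hold for $e^{-t\Lambda}f_0$, the last by Theorem~\ref{T:NT}, and they vanish for functions in $\cY^*$. The first limit and Lemma~\ref{L:spaces}(i) give $\|f_0\|\lesssim\|f\|_\cX$. If $A=A_0$, then $f=e^{-t\Lambda}h^+$, which proves (ii).
\end{proof}

\subsection{The Dirichlet problem}\label{S:Dir}
Let
\[
\Phi(z)=\frac{1+z}{1+z^2},\qquad\Psi(z)=\Phi'(z)-\Phi(z)=-\frac{3z+2z^2+z^3}{(1+z^2)^2}.
\]
Then $\Phi$ is a linear combination of $(1\pm iz)^{-1}$, and $\Psi$ is admissible in (B). We first estimate the term through which $\cE$ will enter.

\begin{lemma}\label{L:G}
Let $f\in\cY$ and $g_s=(\Phi(sB_0D)\cE_sf_s)_\pe$. Then $G_t=\int_t^\infty g_s\,ds$ is continuous from $[0,\infty]$ to $L^2(\Omega)^m$ and tends to $G_0$ in the Whitney sense. Moreover,
\[
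\sup_{t\ge0}\|G_t\|+\|G\|_\cX\lesssim\|\cE\|_C\|f\|_\cY.
\]
\end{lemma}

\begin{proof}
Let $F=\int_0^\infty|g_s|\,ds$. Given $0\le\psi\in L^2(\Omega)$, put $\phi_s=\psi g_s/|g_s|$, with value $0$ where $g_s=0$, and $k_s=\Phi(sB_0D)^*(\phi_s,0)$. Lemma~\ref{L:normal} for $B_0^*$ gives $\|k\|_\cX\lesssim\|\psi\|$. By Lemma~\ref{L:spaces}(iii),
\[
\int_\Omega F\psi=\int_0^\infty(f_s\,|\,\cE_s^*k_s)\,ds\le\|f\|_\cY\|\cE^*k\|_{\cY^*}\lesssim\|\cE\|_C\|f\|_\cY\|\psi\|.
\]
Thus $\|F\|\lesssim\|\cE\|_C\|f\|_\cY$. Since $|G_t|\le F$, we get the uniform bound, and continuity by dominated convergence. For $s\le\tau$ we have $|G_s-G_0|\le F^\tau:=\int_0^\tau|g_r|\,dr$. So the upper limit of the Whitney averages of $|G-G_0|$ is at most $F^\tau$ almost everywhere, and $F^{1/j}\to0$ almost everywhere.

It remains to bound $\|G\|_\cX$. By \eqref{grad} for $B_0D$ we have $g_s\in\V$ and $s\|\nabla g_s\|\lesssim\|\cE\|_\infty\|f_s\|$. Hence $G_t\in\V$, and for $t\le1$,
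\[
\|G_t-P_t\Ext G_t\|\lesssim t\|\nabla\Ext G_t\|\lesssim t\|F\|+\|\cE\|_\infty\int_t^\infty\frac ts\,\|sf_s\|\,\frac{ds}s.
\]
By Young's inequality on $(\IR^+,\frac{dt}t)$, the right side has norm $\lesssim\|\cE\|_C\|f\|_\cY$ in $L^2(0,1;\frac{dt}t)$. So for $t\le1$ we may replace $G_t$ by $P_t\Ext G_t$. By \eqref{pos}, $(P\Ext G)^*\lesssim M(\Ext F)$, and Lemma~\ref{L:spaces}(ii) finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:Dir}]
Let $f=\nabla_Au\in\Sol_A(\cY)$ and take $w$ from \eqref{pot}. Then $B_0Dw=B_0f$ and $\partial_tw=-B_0f+\cE f$. The product rule gives
\begin{equation}\label{key}
\partial_t\big(\Phi(tB_0D)w_t\big)=B_0\Psi(tT)f_t+\Phi(tB_0D)\cE_tf_t,
\end{equation}
where we used that $B_0$ intertwines the resolvents of $DB_0$ and $B_0D$.

Put $y_t=(\Phi(tB_0D)w_t-w_t)_\pe$. Since $(\Phi(z)-1)/z=\Phi(-z)$, we have $\|y_t\|\lesssim t\|f_t\|$. By \eqref{key}, $\|\partial_ty_t\|\lesssim\|f_t\|$. So $\|y_t\|^2$ is integrable for $\frac{dt}t$ and has a derivative integrable for $dt$. Consequently $\|y_t\|\to0$ at $0$ and at $\infty$, and $\sup_t\|y_t\|+\|y\|_{\cY^*}\lesssim\|f\|_\cY$.

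Put $h_t=\int_t^\infty\Psi(sT)f_s\,ds$. By \eqref{dual} this function is continuous on $[0,\infty]$ and $\|h_t\|\lesssim\|f\|_\cY$. Moreover,
\[
h_t-R_th_0=\int_t^\infty(1-R_t)\Psi(sT)f_s\,ds-\int_0^tR_t\Psi(sT)f_s\,ds.
\]
By (A) the operators under the integrals have norm $\lesssim\min(s/t,t/s)$. So $\|h_t-R_th_0\|_{\cY^*}\lesssim\|f\|_\cY$ by Young's inequality. By Theorem~\ref{T:NT}, $\|h\|_\cX\lesssim\|f\|_\cY$ and $h\to h_0$ in the Whitney sense.

Now integrate the perpendicular part of \eqref{key}. With $G$ from Lemma~\ref{L:G} and a constant of integration $u_\infty\in L^2(\Omega)^m$, we find
\begin{equation}\label{repY}
u_t=u_\infty+(B_0h_t)_\pe+G_t+y_t.
\end{equation}
Thus $u_t\to u_\infty$ as $t\to\infty$. Since $\nabla_xu_t\to0$ along a sequence and $\nabla_\V$ is closed, $u_\infty\in\cC$. The remaining assertions of (i) have been proved for each term of \eqref{repY}.

If $A=A_0$, then $\nabla_{t,x}u=\overline{A_0}^{\,-1}f$ is smooth in $t>0$ with values in $L^2$ by Proposition~\ref{P:hom}. This gives (ii).
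\end{proof}

\section{Well-posedness}\label{S:WP}

\noindent Let $N^-h=(h_\pe,0)$, $N^+h=(0,h_\pa)$ and $N=N^+-N^-$. These operators preserve $\cH$, and $ND=-DN$. From the formula for $B$, replacing $A_0$ by $A_0^*$ replaces $B_0$ by $NB_0^*N$. By Proposition~\ref{P:hom}, the Neumann problem (sign $-$) or the regularity problem (sign $+$) for $A_0$ is well-posed exactly when
\begin{equation}\label{iso}
N^\pm:E^+\cH\to N^\pm\cH\quad\text{is an isomorphism.}
\end{equation}

\begin{lemma}\label{L:dual}
Well-posedness of the Dirichlet problem for $A_0$ is equivalent to that of the regularity problem for $A_0^*$.
\end{lemma}

\begin{proof}
Elements of $\cC$ are solutions equal to their own trace, so we may argue modulo $\cC$. If $\nabla_{A_0}u=Te^{-t\Lambda}h$, then $u_t\equiv-(\beta e^{-t\Lambda}h)_\pe$ by \eqref{pot}. So the Dirichlet problem is well-posed if and only if $N^-:\beta E^+\cH\to N^-\cH$ is bijective, that is, $\cH=\beta E^+\cH\oplus N^+\cH$.

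Let $E_*^\pm$ be the spectral projections of $T_*=D\beta^*$. Since $T_*^*=\beta T\beta^{-1}$, we have $\beta E^+\cH=(E_*^-\cH)^\perp$. Taking orthogonal complements and applying $N$, the splitting above is equivalent to $\cH=NE_*^-\cH\oplus N^-\cH$. The operator associated with $A_0^*$ is $-NT_*N$, whose positive spectral subspace is $NE_*^-\cH$. So the last splitting is \eqref{iso} for $A_0^*$ with the sign $+$.
\end{proof}

\subsection{Perturbations in $L^\infty$}

\begin{lemma}\label{L:open}
If \eqref{iso} holds for $A_0$ with one of the signs, then it holds with that sign for all $t$-independent $A_1$ with $\|A_1-A_0\|_\infty<\eps$. Here $\eps>0$ depends on $A_0$ only through its bounds and the norm of the inverse in \eqref{iso}.
\end{lemma}

\begin{proof}
Let $B_1\neq B_0$ and $E_1^+$ correspond to $A_1$. For complex $|z|<\kappa/2$ the matrices $B_0+z(B_1-B_0)/\|B_1-B_0\|_\infty$ are uniformly bounded and accretive on $\cH$. Let $\beta_z$, $T_z$ be the associated operators. The resolvents $(1+itT_z)^{-1}=\beta_z^{-1}(\beta_z^{-1}+itD)^{-1}$ are holomorphic in $z$, and hence so are
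\[
\frac2\pi\int_{1/j}^jT_z(1+t^2T_z^2)^{-1}\,dt.
\]
By (A) these operators are bounded uniformly in $z$ and $j$. As $j\to\infty$ they converge strongly to the difference of the spectral projections of $T_z$. Cauchy's estimate therefore gives $\|E_1^+-E^+\|\lesssim\|B_1-B_0\|_\infty\lesssim\eps$ for small $\eps$.

It follows that $E^+E_1^+$ and $E_1^+E^+$ are close to the identity on $E^+\cH$ and $E_1^+\cH$, respectively. So $E_1^+:E^+\cH\to E_1^+\cH$ is an isomorphism. So is $N^\pm E_1^+:E^+\cH\to N^\pm\cH$, being close to the map in \eqref{iso}. The claim follows.
\end{proof}

\subsection{Block and Hermitean coefficients}

\begin{proposition}\label{P:special}
If $A_0$ is block diagonal or Hermitean, then \eqref{iso} holds with both signs.
\end{proposition}

\begin{proof}
In the block case $NT=-TN$, so $NE^\pm=E^\mp N$. From $N^\pm=\frac12(1\pm N)$ we get $2E^+N^\pm=1$ on $E^+\cH$ and $2N^\pm E^+=1$ on $N^\pm\cH$.

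In the Hermitean case $NB_0$ is self-adjoint. Let $h\in E^+\cH$ and $f_t=e^{-t\Lambda}h$. Since $ND$ is skew-adjoint,
\[
\partial_t(NB_0f\,|\,f)=-2\Re(NB_0f\,|\,DB_0f)=0.
\]
As $f_t\to0$ at infinity, we obtain the Rellich identity $(B_0h\,|\,N^+h)=(B_0h\,|\,N^-h)$. Thus $\kappa\|h\|^2\le2|(B_0h\,|\,N^\pm h)|$, and so $\|h\|\lesssim\|N^\pm h\|$. This bound is uniform along the segment from the identity matrix to $A_0$. The identity is block diagonal, and finitely many applications of Lemma~\ref{L:open} lead from it to $A_0$.
\end{proof}

\subsection{The proof of Theorem~\ref{T:WP}}\label{S:end}
Both classes in Proposition~\ref{P:special} are closed under adjoints. So (i) follows from that proposition and Lemmas~\ref{L:dual} and~\ref{L:open}.

For (ii) let $\|A-A_0\|_C$ be small. By Lemma~\ref{L:spaces}(iii) the bounds for $A$, and hence all implicit constants, are then controlled by those for $A_0$. For $\cZ\in\{\cX,\cY\}$ define
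\[
Jf=f-S_\cZ(\beta^{-1}\Pi\cE f)\qquad(f\in\cZ(\cH)).
\]
Lemmas~\ref{L:spaces}(iii) and~\ref{L:S} give $\|J-1\|\lesssim\|\cE\|_C\lesssim\|A-A_0\|_C$. So we may assume $\|J-1\|\le\frac12$. By \eqref{FO2}, $f$ solves the equation for $A$ if and only if $Jf$ solves the equation for $A_0$. Hence $J:\Sol_A(\cZ)\to\Sol_{A_0}(\cZ)$ is an isomorphism.

For $\cZ=\cX$, the traces of $f$ and $Jf$ differ by $O(\|\cE\|_C\|f\|_\cX)$ according to \eqref{repX}. If the Neumann or regularity problem for $A_0$ is well-posed, then $f\mapsto N^\pm(Jf)_0$ is an isomorphism from $\Sol_A(\cX)$ onto $N^\pm\cH$, with inverse bounded in terms of $A_0$. For small $\|\cE\|_C$ the same is true of $f\mapsto N^\pm f_0$. This is well-posedness for $A$, together with $\|f\|_\cX\simeq\|\varphi\|$.

For the Dirichlet problem, solutions $u$ correspond bijectively to pairs $(u_\infty,f)\in\cC\times\Sol_A(\cY)$. By \eqref{repY},
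\[
u_0=u_\infty+\Big(B_0\int_0^\infty\Psi(sT)f_s\,ds\Big)_\pe+G_0.
\]
The solution for $A_0$ given by $(u_\infty,Jf)$ satisfies the same formula with $Jf$ in place of $f$ and without $G_0$. By \eqref{dual} and Lemma~\ref{L:G}, the two traces differ by $O(\|\cE\|_C\|f\|_\cY)$. As before, well-posedness for $A_0$ implies that $(u_\infty,f)\mapsto u_0$ is an isomorphism onto $L^2(\Omega)^m$ when $\|\cE\|_C$ is small. In particular $\|u_0\|\simeq|u_\infty|+\|f\|_\cY$. The other equivalences follow from Theorem~\ref{T:Dir} and from $\|u_0\|\lesssim\|\NT u\|$, which is a consequence of Lemma~\ref{L:spaces}(i).\qed

\end{document}
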